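\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\iO}{\int_\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\zz}{\boldsymbol\zeta}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\VV}{\boldsymbol V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dive}{div}

\title{A short proof of well-posedness for Brinkman flows\\
with curvature-induced phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

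\begin{document}
\maketitle

\begin{abstract}
\noindent
Phase separation driven by curvature in a fluid-filled porous medium can be modeled by a
sixth-order Cahn--Hilliard equation with a mass source, coupled to Brinkman's law.
Colli, Gilardi, Signori and Sprekels proved that this system has weak solutions in three
dimensions, and that the solution is unique if viscosity and mobility are constant.
We give a short proof of their theorem. The system is reduced to one equation for the phase
variable, in which the flow is a term of lower order. A single comparison inequality then
serves to solve the Galerkin scheme, to pass to the limit, and to prove uniqueness.
The argument gives uniqueness and continuous dependence for phase-dependent viscosity and
mobility as well.
\end{abstract}

\section{Introduction}

In amphiphilic mixtures and lipid membranes, the energy of an interface depends on its
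curvature as well as on its area. Phase-field descriptions of such materials involve second
derivatives of the order parameter and lead to evolution equations of sixth order.
Colli, Gilardi, Signori and Sprekels \cite{CGSS} coupled an equation of this type to a viscous
flow through a porous medium. Given a smooth bounded domain $\Omega\subset\R^3$ with boundary
$\Gamma$ and outer unit normal $\nn$, and a time $T>0$, their system in
$Q:=\Omega\times(0,T)$ is
\begin{align}
 &-\dive\bigl(\eta(\phi)D\vv-p\mathbb I\bigr)+\lambda(\phi)\vv=\mu\nabla\phi+\uu,
   \qquad \dive\vv=0, \label{I1}\\
 &\dt\phi+\vv\cdot\nabla\phi-\dive(m(\phi)\nabla\mu)=S(\phi), \label{I2}\\
 &-\Delta w+(f'(\phi)+\nu)w=\mu, \label{I3}\\
 &-\Delta\phi+f(\phi)=w, \label{I4}
\end{align}
where the interface thickness has been scaled to one. The side conditions are
\begin{align}
 &\bigl(\eta(\phi)D\vv-p\mathbb I\bigr)\nn=\boldsymbol 0,\qquad
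  \partial_{\nn}\mu=\partial_{\nn}w=\partial_{\nn}\phi=0
  \quad\text{on }\Gamma\times(0,T),\\
 &\phi(0)=\phi_0\quad\text{in }\Omega.
\end{align}
The flow has velocity $\vv$, strain rate $D\vv:=\frac12(\nabla\vv+(\nabla\vv)^\top)$ and
pressure $p$, and $\uu$ is a given force. The viscosity $\eta$, the friction coefficient
$\lambda$, the mobility $m$ and the mass source $S$ depend on the order parameter $\phi$.
The function $f$ is the derivative of a potential $F$, typically $F(s)=\frac14(s^2-1)^2$,
and the chemical potential $\mu$ is the variational derivative of
\begin{equation}\label{energy}
 \cE(\phi):=\frac12\iO\bigl(-\Delta\phi+f(\phi)\bigr)^2
 +\nu\iO\Bigl(\frac12|\nabla\phi|^2+F(\phi)\Bigr).
\end{equation}
The constant $\nu$ may have either sign. For $\nu=0$ one obtains the phase-field Willmore
energy, and for $\nu<0$ the functionalized Cahn--Hilliard energy.

We turn to earlier work. The equation without flow is studied in \cite{CGSS24} with a source
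and constant mobility, and in \cite{DLLP} with variable mobility. For the coupled system, the
main result of \cite{CGSS} (Theorem~2.1 there) provides a weak solution with a stability
estimate, and its uniqueness when $\eta$ and $m$ are constant. The papers \cite{Bag,CGSS26} on
optimal control rely on this result and keep both coefficients constant. The existence proof
in \cite{CGSS} uses two Galerkin bases and an artificial time derivative in \eqref{I1}.
The limit is taken equation by equation, and the regularity of $w$ and $\phi$ is recovered
from a lemma on very weak solutions and a bootstrap. For uniqueness, five tested relations
are added, with a large weight chosen to absorb the capillary force.

Our aim is a proof that needs none of these devices. With $A:=I-\Delta$, it rests on two facts.
First, $\mu-A^2\phi$ is a Lipschitz function of $\phi$ from bounded sets of $H^2(\Omega)$ into
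$L^2(\Omega)$. Second, if $\vv$ is regarded as a function of $(\phi,\mu,\uu)$, then the
difference of two copies of \eqref{I2} is a linear diffusion equation up to an error that
involves no derivative of the difference of the chemical potentials. This is the comparison
inequality \eqref{compare}, which we prove once and use three times. In particular, uniqueness
follows from one test function, and it costs only one more integral to let $m$ vary.
We thus also remove the restriction on $\eta$ and $m$, which to our knowledge is new.
For the fourth-order Cahn--Hilliard equation, uniqueness of weak solutions with variable
mobility was obtained in two dimensions, by a different method, in \cite{CGGG}.

Several ingredients are borrowed. Solving the Brinkman equation exactly inside a Galerkin
scheme for the scalar unknowns is the approach of Ebenbeck and Garcke \cite{EG} to a
fourth-order model; see also \cite{KS}. An expanded form of the chemical potential is used in
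\cite[Sect.~3]{CGSS24}. Our energy estimate is a rearrangement of the one in \cite{CGSS},
and we measure differences of solutions in the norms used in \cite{CGSS24,CGSS}.
No result of these papers is invoked in the proofs. The Darcy limit, which is a separate
theorem of \cite{CGSS}, is not discussed.

Section~\ref{STATEMENT} contains the statements and the standard tools.
Section~\ref{REDUCTION} reduces the system to a single equation. Existence is proved in
Section~\ref{EXISTENCE}, and uniqueness and continuous dependence in Section~\ref{UNIQUENESS}.

\section{Notation, assumptions and results}\label{STATEMENT}

Throughout, $\Omega\subset\R^3$ is open, bounded, connected and smooth. We work with
\begin{gather*}
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
 W:=\{z\in H^2(\Omega):\partial_{\nn}z=0\text{ on }\Gamma\},\\
 \HH:=H^3,\qquad \VV_0:=\{\zz\in V^3:\dive\zz=0\},
\end{gather*}
where $H^3$ and $V^3$ in the second line are Cartesian powers. We write $\|\cdot\|$,
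$\|\cdot\|_p$ and $\|\cdot\|_V$ for the $L^2$, $L^p$ and $H^1$ norms of scalar or
vector-valued functions on $\Omega$. The pairing $\langle\cdot,\cdot\rangle$ between $V^*$ and
$V$ extends the inner product of $H$.

The structural assumptions are the following, where the starred quantities and
$C_1,C_2,C_3$ are positive constants:
\begin{align}
 &\eta,\lambda,m:\R\to\R\text{ are locally Lipschitz continuous},\label{hp1}\\
 &\eta_*\le\eta\le\eta^*,\qquad \lambda_*\le\lambda\le\lambda^*,\qquad
   m_*\le m\le m^*,\label{hp2}\\
 &\nu,\sigma\in\R,\qquad S(s)=-\sigma s+h(s)
   \text{ with $h$ bounded and Lipschitz continuous},\label{hp3}\\
 &F\in C^4(\R),\qquad f:=F',\qquad \lim_{|s|\to\infty}f(s)/s=+\infty,\label{hp4}\\
 &f'(s)\ge-C_1,\quad |F(s)|\le C_2(|sf(s)|+1),\quad
   |sf'(s)|\le C_3(|f(s)|+1)\quad(s\in\R).\label{hp5}
\end{align}
These are the hypotheses of \cite{CGSS}, except that $\eta$ is globally Lipschitz there.
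The data satisfy
\begin{equation}\label{data}
 \uu\in L^2(0,T;\HH),\qquad \phi_0\in W.
\end{equation}
For $\phi\in W$ and $\vv,\zz\in\VV_0$ we put
\[
 a_\phi(\vv,\zz):=\iO\bigl(\eta(\phi)D\vv:\nabla\zz+\lambda(\phi)\vv\cdot\zz\bigr).
\]
As in \cite{CGSS}, a \emph{solution} is a quadruplet $(\vv,\phi,\mu,w)$ with
\begin{equation}\label{reg}
\begin{aligned}
 &\vv\in L^2(0,T;\VV_0),\qquad \mu\in L^2(0,T;V),\\
 &\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;W)\cap L^2(0,T;H^5(\Omega)),\\
 &w\in L^\infty(0,T;H)\cap L^2(0,T;H^3(\Omega)\cap W),
\end{aligned}
\end{equation}
such that $\phi(0)=\phi_0$ and, a.e.\ in $(0,T)$, for all $\zz\in\VV_0$ and $z\in V$,
\begin{align}
 &a_\phi(\vv,\zz)=\iO(\mu\nabla\phi+\uu)\cdot\zz,\label{P1}\\
 &\langle\dt\phi,z\rangle+\iO(\vv\cdot\nabla\phi)z+\iO m(\phi)\nabla\mu\cdot\nabla z
   =\iO S(\phi)z,\label{P2}\\
 &\iO\nabla w\cdot\nabla z+\iO(f'(\phi)+\nu)wz=\iO\mu z,\label{P3}\\
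 &\iO\nabla\phi\cdot\nabla z+\iO f(\phi)z=\iO wz.\label{P4}
\end{align}

The two theorems below contain Theorems 2.1 and 2.3 of \cite{CGSS}, respectively.

\begin{theorem}\label{main}
Assume \eqref{hp1}--\eqref{data}. Then there is exactly one solution, and
\begin{align}
 &\|\vv\|_{L^2(0,T;\VV_0)}
 +\|\phi\|_{H^1(0,T;V^*)\cap L^\infty(0,T;W)\cap L^2(0,T;H^5(\Omega))}\notag\\
 &\quad+\|\mu\|_{L^2(0,T;V)}
 +\|w\|_{L^\infty(0,T;H)\cap L^2(0,T;H^3(\Omega)\cap W)}\le K_1,\label{stability}
\end{align}
where $K_1$ is determined by $\Omega$, $T$, the structure \eqref{hp1}--\eqref{hp5}, and a
bound for the norms of the data in \eqref{data}.
\end{theorem}

\begin{theorem}\label{contdep}
Assume \eqref{hp1}--\eqref{hp5}. Let $(\uu_i,\phi_{0,i})$, $i=1,2$, satisfy \eqref{data}, and
let $(\vv,\phi,\mu,w)$ be the difference of the two corresponding solutions. Put $q:=2$ if
$\eta$ is constant and $q:=1$ otherwise. Then
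\begin{align}
 &\|\vv\|_{L^q(0,T;\VV_0)}+\|\phi\|_{C^0([0,T];V)\cap L^2(0,T;H^4(\Omega))}
 +\|\mu\|_{L^2(0,T;H)}+\|w\|_{L^2(0,T;W)}\notag\\
 &\quad\le K_2\bigl(\|\uu_1-\uu_2\|_{L^2(0,T;\HH)}+\|\phi_{0,1}-\phi_{0,2}\|_V\bigr),\label{cd}
\end{align}
where $K_2$ is determined by $\Omega$, $T$, the structure, and a bound for the norms of both
sets of data in \eqref{data}.
\end{theorem}

We now list the standard facts that will be used. The operator $A:=I-\Delta$ with domain $W$
is self-adjoint in $H$, satisfies $A\ge I$, and has a compact inverse. For integers $k\ge0$ let
\[
 X_k:=D(A^{k/2}),\qquad |z|_k:=\|A^{k/2}z\|.
\]
Thus $X_0=H$, $X_1=V$ with $|z|_1=\|z\|_V$, $X_2=W$, and $X_{k+2}=\{z\in W:Az\in X_k\}$.
By elliptic regularity, $X_k\subset H^k(\Omega)$, and $|\cdot|_k$ is equivalent on $X_k$ to the
$H^k$ norm. We have $|z|_k\le|z|_{k+1}$ and, by the Cauchy--Schwarz inequality,
$|z|_k^2\le|z|_{k-1}|z|_{k+1}$. Multiplying the cases $k=2$ and $k=3$ gives
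\begin{equation}\label{interp}
 |z|_2\,|z|_3\le|z|_1\,|z|_4\qquad(z\in X_4).
\end{equation}
Let $(e_j)_{j\ge1}$ be an orthonormal basis of $H$ made of eigenfunctions of $A$, with $e_1$
constant, and let $P_n$ be the orthogonal projection of $H$ onto
$V_n:=\operatorname{span}\{e_1,\dots,e_n\}$. For $z\in X_k$ one has $|P_nz|_k\le|z|_k$ and
$P_nz\to z$ in $X_k$.

The inequalities of Sobolev, H\"older, Poincar\'e and Korn give, for $z\in V$, $\phi\in W$ and
$\zz\in\VV_0$,
\begin{gather}
 \|z\|_6\le c|z|_1,\qquad \|\phi\|_\infty+\|\nabla\phi\|_6\le c|\phi|_2,\label{sobolev}\\
 \iO|z|\,|\nabla\phi|\,|\zz|\le c\|z\|\,|\phi|_2\,\|\zz\|_V,\label{trilinear}\\
 |z|_1\le c\Bigl(\|\nabla z\|+\Bigl|\iO z\Bigr|\Bigr),\qquad
 \|\zz\|_V\le c\bigl(\|D\zz\|+\|\zz\|\bigr).\label{PK}
\end{gather}
Since $H^4(\Omega)$ is compactly embedded in $W^{3,3}(\Omega)$, Ehrling's lemma yields
\begin{equation}\label{ehrling}
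 |z|_3+\|\nabla Az\|_3\le\delta|z|_4+c_\delta|z|_1\qquad(z\in X_4,\ \delta>0).
\end{equation}
By the Aubin--Lions lemma \cite[Sect.~8, Cor.~4]{Simon}, the embedding
\begin{equation}\label{AL}
 H^1(0,T;V^*)\cap L^2(0,T;X_5)\subset L^2(0,T;X_4)\quad\text{is compact}.
\end{equation}
Finally, if $z\in H^1(0,T;V^*)\cap L^2(0,T;X_3)$, then $z\in C^0([0,T];V)$ and $|z|_1^2$ is
absolutely continuous, with
\begin{equation}\label{chain}
 \frac d{dt}|z|_1^2=2\langle\dt z,Az\rangle\quad\text{a.e.\ in }(0,T).
\end{equation}
This is the Lions--Magenes lemma \cite[Ch.~III, Lemma~1.2]{Temam}, applied to $A^{1/2}z$ in
the triplet $(W,H,W^*)$.

The letter $c$ stands for positive constants that depend only on $\Omega$, $T$ and the
structure, unless more is allowed at the start of a section. Any further dependence is shown
by a subscript.

\section{Reduction to a single equation}\label{REDUCTION}

We express $w$, $\mu$ and $\vv$ through $\phi$ and $\uu$, and prove three lemmas in which time
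plays no role. We write $W_r:=\{\phi\in W:|\phi|_2\le r\}$. By \eqref{sobolev}, the elements of
$W_r$ are uniformly bounded. Hence, for every locally Lipschitz $b:\R\to\R$,
\begin{equation}\label{nemytskii}
 \phi\mapsto b(\phi)\ \text{ is bounded and Lipschitz continuous from $W_r$ into }
 L^\infty(\Omega).
\end{equation}

\step{The chemical potential}
For $\phi\in W$ put $\omega(\phi):=-\Delta\phi+f(\phi)$. The chain rule and \eqref{sobolev}
show that $f(\phi)\in W$. Therefore $\omega(\phi)\in W$ if and only if $\phi\in X_4$, and for
such $\phi$ we define
\[
 \cM(\phi):=-\Delta\omega(\phi)+(f'(\phi)+\nu)\,\omega(\phi).
\]
Since $\Delta^2\phi=A^2\phi+2\Delta\phi-\phi$ and
$\Delta f(\phi)=f'(\phi)\Delta\phi+f''(\phi)|\nabla\phi|^2$, we can write
\begin{equation}\label{split}
 \cM(\phi)=A^2\phi+R(\phi),\qquad A\omega(\phi)=A^2\phi+\widetilde R(\phi),
\end{equation}
where each of $R$ and $\widetilde R$ has the form
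\[
 \phi\mapsto b_1(\phi)\Delta\phi+b_2(\phi)|\nabla\phi|^2+b_3(\phi)
 \qquad\text{with }b_1,b_2,b_3\in C^1(\R).
\]
Explicitly, $(b_1,b_2,b_3)$ equals $(2-2f'-\nu,\,-f'',\,(f'+\nu)f-\mathrm{id})$ for $R$, and
$(1-f',\,-f'',\,f-\mathrm{id})$ for $\widetilde R$.

\begin{lemma}\label{lemR}
The maps $R$ and $\widetilde R$ are bounded and Lipschitz continuous from $W_r$ into $H$.
Moreover,
\begin{equation}\label{RV}
 |R(\phi)|_1+|\widetilde R(\phi)|_1\le c_r(1+|\phi|_3)\qquad(\phi\in W_r\cap X_3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sobolev}, the maps $\phi\mapsto\Delta\phi$ and $\phi\mapsto|\nabla\phi|^2$ are bounded
and Lipschitz continuous from $W_r$ into $H$. With \eqref{nemytskii}, this proves the first
claim. For $\phi\in W_r\cap X_3$, the gradients of $R(\phi)$ and $\widetilde R(\phi)$ are
bounded pointwise by
\[
 c_r\bigl(|\nabla\Delta\phi|+|\nabla\phi|\,|\nabla^2\phi|+|\nabla\phi|^3+|\nabla\phi|\bigr).
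\]
The $L^2$ norm of this function is at most
$c_r(|\phi|_3+\|\nabla\phi\|_6\|\nabla^2\phi\|_3+\|\nabla\phi\|_6^3)\le c_r(1+|\phi|_3)$.
\end{proof}

\step{The velocity}
We have $D\zz:\nabla\zz=|D\zz|^2$. By \eqref{hp2} and Korn's inequality, the form $a_\phi$ is
therefore bounded and coercive on $\VV_0$, uniformly in $\phi$. Given
$(\phi,\mu,\uu)\in W\times V\times\HH$, the Lax--Milgram theorem and \eqref{trilinear} provide a
unique solution $\vv=:\cV(\phi,\mu,\uu)\in\VV_0$ of \eqref{P1}. We define
$\cB(\phi,\mu,\uu)\in V^*$ by
\[
 \langle\cB(\phi,\mu,\uu),z\rangle:=\iO m(\phi)\nabla\mu\cdot\nabla z
 +\iO\bigl(\cV(\phi,\mu,\uu)\cdot\nabla\phi-S(\phi)\bigr)z .
\]
By Green's formula, a quadruplet with the regularity \eqref{reg} satisfies
\eqref{P1}--\eqref{P4} if and only if, a.e.\ in $(0,T)$, we have $\phi\in X_4$,
$w=\omega(\phi)$, $\mu=\cM(\phi)$, $\vv=\cV(\phi,\mu,\uu)$ and
\begin{equation}\label{single}
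 \dt\phi+\cB(\phi,\cM(\phi),\uu)=0\quad\text{in }V^*.
\end{equation}

\begin{lemma}\label{lemB}
For $i=1,2$, let $(\phi_i,\mu_i,\uu_i)\in W_r\times V\times\HH$, let $\vv_i$ and $\cB_i$ be the
values of $\cV$ and $\cB$ at this point, and put $g_i:=1+|\mu_i|_1+\|\uu_i\|$. Then
\begin{equation}\label{growth}
 \|\vv_i\|_V+\|\cB_i\|_{V^*}\le c_r\,g_i .
\end{equation}
Set $\phi:=\phi_1-\phi_2$, define $\mu$, $\uu$, $\vv$ likewise, and let
$\rho:=\|\mu\|+\|\uu\|+g_2|\phi|_2$. Then $\|\vv\|_V\le c_r\rho$ and
\begin{equation}\label{compare}
 \Bigl|\langle\cB_1-\cB_2,z\rangle-\iO m(\phi_1)\nabla\mu\cdot\nabla z\Bigr|
 \le c_r\,\rho\,|z|_1\qquad(z\in V).
\end{equation}
In particular, $\cV$ and $\cB$ are continuous on $W\times V\times\HH$.
\end{lemma}

\begin{proof}
Coercivity and \eqref{trilinear} give the bound for $\vv_i$, and another use of
\eqref{trilinear} gives the one for $\cB_i$. Subtracting the two equations \eqref{P1}, we get
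\begin{equation}\label{dv}
 a_{\phi_1}(\vv,\zz)=\iO(\mu\nabla\phi_1+\mu_2\nabla\phi+\uu)\cdot\zz
 -(a_{\phi_1}-a_{\phi_2})(\vv_2,\zz).
\end{equation}
By \eqref{nemytskii}, the modulus of the last term is at most
$c_r|\phi|_2\|\vv_2\|_V\|\zz\|_V$. In view of \eqref{trilinear} and \eqref{growth}, the whole
right-hand side is at most $c_r\rho\|\zz\|_V$, so that $\|\vv\|_V\le c_r\rho$. The expression
to be estimated in \eqref{compare} equals
\[
 \iO\bigl(m(\phi_1)-m(\phi_2)\bigr)\nabla\mu_2\cdot\nabla z
 +\iO\bigl(\vv\cdot\nabla\phi_1+\vv_2\cdot\nabla\phi-S(\phi_1)+S(\phi_2)\bigr)z .
\]
By \eqref{nemytskii} and \eqref{trilinear}, its modulus does not exceed
\[
 c_r\bigl(|\phi|_2|\mu_2|_1+\|\vv\|_V+\|\vv_2\|_V|\phi|_2+|\phi|_2\bigr)|z|_1
 \le c_r\,\rho\,|z|_1.\qedhere
\]
\end{proof}

\step{The energy}
For $\phi\in X_4$ and $z\in W$, differentiation of \eqref{energy} and Green's formula give
\begin{equation}\label{dE}
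 \cE'(\phi)z=\iO\omega(\phi)\bigl(-\Delta z+(f'(\phi)+\nu)z\bigr)=\iO\cM(\phi)z .
\end{equation}
The growth conditions on $F$ enter only through the next lemma.

\begin{lemma}\label{lemE}
There is a constant $C_0$, depending only on $\Omega$ and the structure, such that
$\cE_0:=\cE+C_0$ satisfies
\[
 1+|\phi|_2^2+\Bigl|\iO\cM(\phi)\Bigr|+\Bigl|\iO\cM(\phi)\phi\Bigr|\le c\,\cE_0(\phi)
 \qquad(\phi\in X_4).
\]
\end{lemma}

\begin{proof}
Let $N:=(1+\|\Delta\phi\|^2+\|f(\phi)\|^2)^{1/2}$. By \eqref{hp4},
$\|\phi\|\le\delta N+c_\delta$ for every $\delta>0$; in particular, $|\phi|_2\le cN$.
Moreover, $\|\nabla\phi\|^2=-\iO\phi\Delta\phi\le\|\phi\|N$, and
$\iO|F(\phi)|\le c(\|\phi\|N+1)$ by \eqref{hp5}. We expand the square in \eqref{energy}, use
$f'\ge-C_1$, and take $\delta$ small:
\[
 2\cE(\phi)=N^2-1+\iO(2f'(\phi)+\nu)|\nabla\phi|^2+2\nu\iO F(\phi)
 \ge N^2-c\|\phi\|N-c\ge\tfrac12N^2-c .
\]
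Hence $N^2\le4\cE_0(\phi)$ for a suitable $C_0$. Next, \eqref{hp5} and the continuity of $f'$
imply $(1+|s|)|f'(s)|\le c(1+|f(s)|)$. So, for $z=1$ and for $z=\phi$, both factors in the
first integral of \eqref{dE} have $L^2$ norm at most $cN$, and $|\iO\cM(\phi)z|\le cN^2$.
\end{proof}

\section{Existence of solutions}\label{EXISTENCE}

Here we construct a solution that satisfies \eqref{stability}. The constants $c$ may also
depend on a bound for the norms of the data, but not on $n$.

\step{The discrete problem}
We seek an absolutely continuous function $\phi_n$ with values in $V_n$ such that
$\phi_n(0)=P_n\phi_0$ and
\begin{equation}\label{galerkin}
 \iO\dt\phi_n\,z+\langle\cB(\phi_n,\mu_n,\uu),z\rangle=0\quad(z\in V_n),
 \qquad\text{where }\mu_n:=P_n\cM(\phi_n).
\end{equation}
This is an ordinary differential equation in $V_n$, where all norms are equivalent. By
\eqref{split} and Lemmas \ref{lemR} and~\ref{lemB}, its right-hand side is measurable in $t$,
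and on each ball of $V_n$ its size and its Lipschitz constant are bounded by a multiple of the
integrable function $1+\|\uu(t)\|$. Carath\'eodory's theorem gives a maximal solution, which is
defined on all of $[0,T]$ if it stays bounded.

\step{First a priori estimate}
Let $\vv_n:=\cV(\phi_n,\mu_n,\uu)$. As $\dt\phi_n\in V_n$, formula \eqref{dE} gives
$\frac d{dt}\cE_0(\phi_n)=\iO\mu_n\dt\phi_n$. We take $z=\mu_n$ in \eqref{galerkin}, and
$\zz=\vv_n$ in the equation defining $\vv_n$. The result is
\begin{equation}\label{balance}
 \frac d{dt}\cE_0(\phi_n)+\iO m(\phi_n)|\nabla\mu_n|^2+a_{\phi_n}(\vv_n,\vv_n)
 =\iO\uu\cdot\vv_n+\iO h(\phi_n)\mu_n-\sigma\iO\mu_n\phi_n .
\end{equation}
Since $1$ and $\phi_n$ belong to $V_n$, we may replace $\mu_n$ by $\cM(\phi_n)$ in $\iO\mu_n$
and in $\iO\mu_n\phi_n$. Lemma~\ref{lemE} and Poincar\'e's inequality then show that
\begin{equation}\label{mean}
 \Bigl|\iO\mu_n\phi_n\Bigr|\le c\,\cE_0(\phi_n),\qquad
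 |\mu_n|_1\le c\bigl(\|\nabla\mu_n\|+\cE_0(\phi_n)\bigr).
\end{equation}
As $h$ is bounded, the right-hand side of \eqref{balance} is at most
\[
 \lambda_*\|\vv_n\|^2+c\bigl(\|\uu\|^2+\|\nabla\mu_n\|+\cE_0(\phi_n)\bigr).
\]
The first term is absorbed by $a_{\phi_n}(\vv_n,\vv_n)$. Young's inequality and
$1\le c\,\cE_0(\phi_n)$ leave us with
\[
 \frac d{dt}\cE_0(\phi_n)+\frac{m_*}2\|\nabla\mu_n\|^2
 \le c\bigl(\cE_0(\phi_n)+\|\uu\|^2\bigr).
\]
We have $\cE_0(P_n\phi_0)\le c$, because $|P_n\phi_0|_2\le|\phi_0|_2$ and $\cE$ is bounded on
each $W_r$. Gronwall's lemma thus bounds $\cE_0(\phi_n)$ and the time integral of
$\|\nabla\mu_n\|^2$. By Lemma~\ref{lemE} and \eqref{mean}, $\phi_n$ exists on $[0,T]$ and
\begin{equation}\label{first}
 \|\phi_n\|_{L^\infty(0,T;W)}+\|\mu_n\|_{L^2(0,T;V)}\le c .
\end{equation}
From now on we use Lemmas \ref{lemR} and~\ref{lemB} with the radius $r$ given by this bound.

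\step{Second a priori estimate}
By \eqref{split}, $A^2\phi_n=\mu_n-P_nR(\phi_n)$. We take the norm of this identity in $H$ and
then in $V$, and apply Lemma~\ref{lemR}:
\[
 |\phi_n|_4\le\|\mu_n\|+c,\qquad
 |\phi_n|_5\le|\mu_n|_1+c(1+|\phi_n|_4)\le c(1+|\mu_n|_1).
\]
For $z\in V$, equation \eqref{galerkin} and the bound \eqref{growth} give
\[
 \iO\dt\phi_n\,z=-\langle\cB(\phi_n,\mu_n,\uu),P_nz\rangle\le c(1+|\mu_n|_1+\|\uu\|)\,|z|_1 .
\]
It follows from \eqref{first} that
\begin{equation}\label{second}
 \|\phi_n\|_{H^1(0,T;V^*)\cap L^2(0,T;X_5)}\le c .
\end{equation}

\step{Conclusion}
By \eqref{first}, \eqref{second} and \eqref{AL}, along a subsequence,
\begin{align*}
 \phi_n\to\phi\quad&\text{weakly star in }H^1(0,T;V^*)\cap L^\infty(0,T;W)\cap L^2(0,T;X_5)\\
 &\text{and strongly in }L^2(0,T;X_4).
\end{align*}
The limit obeys the same bounds. Also, $\phi(0)=\phi_0$, since $\phi_n(0)\to\phi(0)$ weakly in
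$V^*$. Put $\mu:=\cM(\phi)$. By \eqref{split} and Lemma~\ref{lemR}, $\mu\in L^2(0,T;H)$ and
\[
 \|\mu_n-\mu\|\le c|\phi_n-\phi|_4+\|P_n\mu-\mu\|\to0\quad\text{in }L^2(0,T).
\]
In view of \eqref{first}, we also have $\mu_n\to\mu$ weakly in $L^2(0,T;V)$ and
$\|\mu\|_{L^2(0,T;V)}\le c$.

Let $z\in L^\infty(0,T;V)$. The comparison inequality \eqref{compare} for the triplets
$(\phi,\mu,\uu)$ and $(\phi_n,\mu_n,\uu)$ yields
\begin{align*}
 &\Bigl|\int_0^T\langle\cB(\phi,\mu,\uu)-\cB(\phi_n,\mu_n,\uu),z\rangle\Bigr|
 \le\Bigl|\int_Qm(\phi)\nabla(\mu-\mu_n)\cdot\nabla z\Bigr|\\
 &\qquad+c\|z\|_{L^\infty(0,T;V)}\int_0^T
 \Bigl(\|\mu-\mu_n\|+\bigl(1+|\mu_n|_1+\|\uu\|\bigr)|\phi-\phi_n|_2\Bigr).
\end{align*}
The first term tends to zero by weak convergence, and the second by strong convergence and
\eqref{first}. We choose $z=\theta e_j$ with $\theta\in L^\infty(0,T)$, integrate
\eqref{galerkin} in time, and let $n\to\infty$. This shows that
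$\langle\dt\phi+\cB(\phi,\mu,\uu),e_j\rangle=0$ a.e.\ in $(0,T)$ for every $j$. The span of the
$e_j$ is dense in $V$, so \eqref{single} holds.

Finally, set $\vv:=\cV(\phi,\mu,\uu)$ and $w:=\omega(\phi)$. By \eqref{growth},
\eqref{nemytskii}, \eqref{split} and \eqref{RV},
\[
 \|\vv\|_V\le c(1+|\mu|_1+\|\uu\|),\qquad \|w\|\le c,\qquad |w|_3=|Aw|_1\le c(1+|\phi|_5)
\]
a.e.\ in $(0,T)$. Hence $(\vv,\phi,\mu,w)$ is a solution and satisfies \eqref{stability}.

\section{Uniqueness and continuous dependence}\label{UNIQUENESS}

Let $(\vv_i,\phi_i,\mu_i,w_i)$ be any solutions with data $(\uu_i,\phi_{0,i})$, $i=1,2$, and
denote differences by $\vv,\phi,\mu,w,\uu$. Choose $r$ such that $\phi_1,\phi_2\in W_r$
a.e.\ in $(0,T)$. In this section $c$ may depend on $r$. The function
$g:=1+|\mu_2|_1+\|\uu_2\|$ belongs to $L^2(0,T)$. As seen in Section~\ref{REDUCTION}, each
$\phi_i$ lies in $L^2(0,T;X_4)$ and solves \eqref{single} with the force $\uu_i$.

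\step{The basic estimate}
From \eqref{split} and Lemma~\ref{lemR} we obtain
\begin{equation}\label{dmu}
 \|\mu-A^2\phi\|\le c|\phi|_2,\qquad \|\mu\|+|w|_2\le c|\phi|_4 .
\end{equation}
We test the difference of the two equations \eqref{single} by $A\phi$, whose norm in $V$ is
$|\phi|_3$. Using \eqref{chain} and \eqref{compare}, and then \eqref{dmu} and \eqref{interp},
we find
\begin{align}
 \frac12\frac d{dt}|\phi|_1^2+\iO m(\phi_1)\nabla\mu\cdot\nabla A\phi
 &\le c\bigl(\|\mu\|+\|\uu\|+g|\phi|_2\bigr)|\phi|_3\notag\\
 &\le c\,|\phi|_4\bigl(|\phi|_3+\|\uu\|+g|\phi|_1\bigr).\label{tested}
\end{align}
Since $m$ is locally Lipschitz, $\|\nabla(m(\phi_1))\|_6\le c\|\nabla\phi_1\|_6\le c$, and so
$m(\phi_1)\mu\in V$. As $A\phi\in W$, we may integrate by parts:
\[
 \iO m(\phi_1)\nabla\mu\cdot\nabla A\phi
 =\iO m(\phi_1)\,\mu\,(A^2\phi-A\phi)-\iO\mu\,\nabla(m(\phi_1))\cdot\nabla A\phi .
\]
Both $\mu$ and $A^2\phi-A\phi$ differ from $A^2\phi$ by at most $c|\phi|_2$ in $H$. The first
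integral on the right is therefore at least $m_*|\phi|_4^2-c|\phi|_4|\phi|_2$. By H\"older's
inequality with exponents $2,6,3$, the modulus of the second is at most
$c|\phi|_4\|\nabla A\phi\|_3$. Thus \eqref{tested} becomes
\[
 \frac12\frac d{dt}|\phi|_1^2+m_*|\phi|_4^2
 \le c\,|\phi|_4\bigl(|\phi|_3+\|\nabla A\phi\|_3+\|\uu\|+g|\phi|_1\bigr).
\]
We apply \eqref{ehrling} with a small $\delta$ and then Young's inequality. Since $g\ge1$,
\[
 \frac d{dt}|\phi|_1^2+m_*|\phi|_4^2\le c\bigl(g^2|\phi|_1^2+\|\uu\|^2\bigr),
\]
and Gronwall's lemma gives
\begin{equation}\label{final}
 \max_{[0,T]}|\phi|_1^2+\int_0^T|\phi|_4^2
 \le c\exp\Bigl(c\int_0^Tg^2\Bigr)\Bigl(|\phi(0)|_1^2+\int_0^T\|\uu\|^2\Bigr).
\end{equation}

\step{Conclusions}
If the data coincide, then $\phi=0$ by \eqref{final}. The other components are functions of
the phase variable and the force, so they coincide as well. This completes the proof of
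Theorem~\ref{main}.

By uniqueness, both solutions satisfy \eqref{stability}. Hence $r$ and $\|g\|_{L^2(0,T)}$ are
controlled by the norms of the data, and \eqref{final} and \eqref{dmu} give the bounds for
$\phi$, $\mu$ and $w$ in \eqref{cd}. Lemma~\ref{lemB} states that
\[
 \|\vv\|_V\le c\bigl(\|\mu\|+\|\uu\|+g|\phi|_2\bigr),
\]
which gives the bound for $\vv$ with $q=1$. If $\eta$ is constant, the terms of \eqref{dv} that
contain $\mu_2$ or $\vv_2$ are estimated by
\[
 \iO\bigl(|\mu_2|\,|\nabla\phi|+c|\phi|\,|\vv_2|\bigr)|\zz|
 \le c\bigl(\|\mu_2\|_4+\|\vv_2\|_4\bigr)|\phi|_1\|\zz\|_4\le c\,g\,|\phi|_1\|\zz\|_V .
\]
Then $\|\vv\|_V\le c(\|\mu\|+\|\uu\|+g|\phi|_1)$, which gives the bound with $q=2$.
Theorem~\ref{contdep} is proved.

\begin{thebibliography}{99}

\bibitem{Bag}
M.~Bag, Optimal control of a higher-order Cahn--Hilliard equation coupled with Brinkman
equation, arXiv:2512.07682 (2025).

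\bibitem{CGSS24}
P.~Colli, G.~Gilardi, A.~Signori and J.~Sprekels, Curvature effects in pattern formation:
well-posedness and optimal control of a sixth-order Cahn--Hilliard equation,
\emph{SIAM J. Math. Anal.} \textbf{56} (2024); arXiv:2401.05189.

\bibitem{CGSS}
P.~Colli, G.~Gilardi, A.~Signori and J.~Sprekels, On Brinkman flows with curvature-induced
phase separation in binary mixtures, arXiv:2509.20282 (2025).

\bibitem{CGSS26}
P.~Colli, G.~Gilardi, A.~Signori and J.~Sprekels, Optimal velocity control of a
Brinkman--Cahn--Hilliard system with curvature effects, arXiv:2601.05820 (2026).

\bibitem{CGGG}
M.~Conti, P.~Galimberti, S.~Gatti and A.~Giorgini, New results for the Cahn--Hilliard equation
with non-degenerate mobility: well-posedness and longtime behavior, arXiv:2410.22234 (2024).

\bibitem{DLLP}
S.~Dai, Q.~Liu, T.~Luong and K.~Promislow, On nonnegative solutions for the functionalized
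Cahn--Hilliard equation with degenerate mobility, arXiv:2010.04659 (2020).

\bibitem{EG}
M.~Ebenbeck and H.~Garcke, Analysis of a Cahn--Hilliard--Brinkman model for tumour growth with
chemotaxis, \emph{J. Differential Equations} \textbf{266} (2019), 5998--6036; arXiv:1807.00705.

\bibitem{KS}
P.~Knopf and A.~Signori, Existence of weak solutions to multiphase Cahn--Hilliard--Darcy and
Cahn--Hilliard--Brinkman models for stratified tumor growth with chemotaxis and general source
terms, \emph{Comm. Partial Differential Equations} \textbf{47} (2022), 233--278;
arXiv:2105.09068.

\bibitem{Simon}
J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl. (4)}
\textbf{146} (1987), 65--96.

\bibitem{Temam}
R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland,
Amsterdam, 1977.

\end{thebibliography}
\end{document}
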